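\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}

\begin{document}

\title{Polyphase Barker arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2-phase Barker array of dimension at least two is known to have size $2\times2$, but the existence question over larger alphabets has remained open.
We settle it for 4-phase arrays in all dimensions: again the only size is $2\times2$.
We prove that a 3-phase Barker array with a side divisible by~3 has size $3\times3$, completing a case studied by Bell, Jedwab, Khatirinejad and Schmidt.
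We also show that, for every $H$, there are only finitely many $H$-phase Barker arrays of dimension at least two.
The proofs combine congruences for sums of roots of unity with winding numbers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Barker sequences arose in 1953 from a problem in digital synchronisation~\cite{barker}; see~\cite{schmidt} for a survey. Turyn and Storer~\cite{turyn-storer} ruled out 2-phase Barker sequences of odd length greater than~13, and a recent preprint~\cite{openai} rules out even lengths greater than~4. The scarcity of these sequences led to two relaxations: enlarging the alphabet~\cite{golomb-scholtz,turyn-four}, and increasing the dimension~\cite{alquaddoomi}. We study what can be gained by doing both.

An $s_1\times\dots\times s_r$ \emph{array} is a family $(a_i)$ of complex numbers, indexed by those $i\in\Z^r$ with $0\le i_k<s_k$ for all~$k$. We put $a_i=0$ for all other $i\in\Z^r$. Throughout, \emph{the dimension $r$ and every side $s_k$ are at least~$2$}, and $N=s_1\cdots s_r$. The array is \emph{unimodular} if its $N$ entries have modulus~1, and \emph{$H$-phase} (where $H\ge2$) if they are $H^{\rm th}$ roots of unity. Its \emph{aperiodic autocorrelation function} is
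\[
C(u)=\sum_i a_{i+u}\conj{a_i}\quad\mbox{for $u\in\Z^r$}.
\]
A \emph{Barker array} is a unimodular array for which $|C(u)|\le1$ whenever $u\ne0$.

Alquaddoomi and Scholtz~\cite{alquaddoomi} conjectured in 1989 that a two-dimensional 2-phase Barker array must have size $2\times2$. This was proved by Davis, Jedwab and Smith~\cite{djs}, and higher dimensions are excluded in~\cite{jp-barker}. For 3-phase arrays, the known two-dimensional sizes are $2\times2$ and $3\times3$. Bell, Jedwab, Khatirinejad and Schmidt~\cite{bjks} proved that $3\times3$ is the only size $s\times t$ with both sides divisible by~3. Assuming only that $3\mid t$, they bounded $t$ from below by a doubly exponential function of~$s$, which leaves infinitely many sizes undecided. We are not aware of an earlier classification, or finiteness theorem, for any $H>2$.

Three questions therefore present themselves:
\begin{enumerate}
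\item Which sizes occur for 4-phase Barker arrays?
\item Which sizes occur for 3-phase Barker arrays having a side divisible by~3?
\item Is there an $H$ for which there are infinitely many $H$-phase Barker arrays?
\end{enumerate}
We shall answer all three, in every dimension $r\ge2$. The answer to the first is $2\times2$ alone (Theorem~\ref{thm:four}), which contains the 2-phase results of~\cite{djs,jp-barker} and does not depend on them. The answer to the second is $3\times3$ alone (Theorem~\ref{thm:three}). The answer to the third is no (Theorem~\ref{thm:finite}). For 3-phase arrays with no side divisible by~3 we obtain finiteness but not a full list, and we prove nothing about sequences.

The 2-phase theory rests on congruences that force periodic autocorrelations to vanish. These fail for four phases: the Barker sequence $[1,1,\ii,-\ii]$ has a periodic autocorrelation equal to~$2\ii$. Our main tool is instead the number of zeros of the generating polynomial in the unit disc, counted in one variable while the others move on the torus. The Barker property allows this number very little freedom to change. On the other hand, Jensen's formula shows that it must change if the first and last slices of the array are both to have unimodular entries.

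Section~\ref{sec:winding} sets up these tools. Section~\ref{sec:four} deals with 4-phase arrays, Section~\ref{sec:three} with 3-phase arrays, and Section~\ref{sec:finite} with arbitrary alphabets. Section~\ref{sec:open} lists some questions that remain.

\section{Barker arrays and winding numbers}
\label{sec:winding}

In this section, we determine the autocorrelation magnitudes of 4-phase and 3-phase Barker arrays, and relate the first slice of an array to a winding number. Write $\om=e^{2\pi\ii/3}$.

\begin{example}
\label{ex:known}
The following are a $2$-phase (and so $4$-phase) Barker array and a $3$-phase Barker array, respectively:
\[
\begin{bmatrix}1&1\\1&-1\end{bmatrix},
\qquad
\begin{bmatrix}1&1&1\\1&\om&\om^2\\1&\om^2&\om\end{bmatrix}.
\]
\end{example}

We consider only shifts $u$ with $|u_k|<s_k$ for all~$k$. The number of nonzero summands of $C(u)$ is then $\nu(u)=\prod_k(s_k-|u_k|)$, and we write $\Pi(u)$ for their product. Multiplying the summands of a 3-phase autocorrelation is a known device; Avis and Jedwab~\cite{avis-jedwab}, for example, apply it to Golay triads.

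\begin{lemma}
\label{lem:values}
Let $u\ne0$.
\begin{enumerate}[(i)]
\item For a $4$-phase Barker array, $C(u)=0$ if $\nu(u)$ is even, and $|C(u)|=1$ if $\nu(u)$ is odd.
\item For a $3$-phase Barker array,
\[
C(u)=\begin{cases}
0&\mbox{if $\nu(u)\equiv0\pmod3$},\\
\Pi(u)&\mbox{if $\nu(u)\equiv1\pmod3$},\\
-\Pi(u)^{-1}&\mbox{if $\nu(u)\equiv2\pmod3$},
\end{cases}
\]
and in the first case $\Pi(u)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, the Gaussian integer $C(u)$ is zero or a unit, and is congruent to $\nu(u)$ modulo $1-\ii$. For $(ii)$, let $\om^j$ occur $n_j$ times as a summand. Then
\[
(n_0-n_1)^2+(n_1-n_2)^2+(n_2-n_0)^2=2|C(u)|^2\le2.
\]
So the summands consist of copies of $\{1,\om,\om^2\}$, each with sum~0 and product~1, together with at most two further roots, which are distinct. The three cases follow.
\end{proof}

Let $\T$ be the unit circle. Integrals over a torus are taken with respect to its uniform probability measure~$m$, unless an angle differential is displayed, and $\|\cdot\|$ is the corresponding $L^2$ norm. The \emph{generating polynomial} $A=\sum_i a_ix_1^{i_1}\cdots x_r^{i_r}$ of a unimodular array satisfies
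\[
|A|^2=N+F\quad\mbox{on $\T^r$},\qquad\mbox{where } F=\sum_{u\ne0}C(u)\,x_1^{u_1}\cdots x_r^{u_r}.
\]
We may reorder the dimensions as we wish. Except in Section~\ref{sec:three}, we write
\[
s=s_1,\qquad d=s-1,\qquad t=N/s,\qquad x=x_1,\qquad y=(x_2,\dots,x_r),
\]
and
\[
A(x,y)=\sum_{i=0}^dA_i(y)x^i,\qquad |A(x,y)|^2=\sum_{u=-d}^dc_u(y)x^u\quad\mbox{on $\T^r$}.
\]
Each slice $A_i$ has $t$ unimodular coefficients, so $\|A_i\|^2=t$.

Call $y\in\T^{r-1}$ \emph{regular} if $A(\cdot,y)$ has no zero on~$\T$. For regular $y$, let $w(y)$ be the number of zeros of $A(\cdot,y)$ in the open unit disc, counted with multiplicity. By the argument principle, $w(y)$ is the winding number of $A(\cdot,y)$ on~$\T$.

\begin{lemma}
\label{lem:winding}
\mbox{}
\begin{enumerate}[(i)]
\item {\rm (Monomials).} A polynomial with constant nonzero modulus on the torus has exactly one term.
\item {\rm (Constancy).} The function $w$ is constant on each connected set of regular points.
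\item {\rm (Reverse conjugation).} Reversing an array in every dimension and conjugating its entries preserves $|A|$ on $\T^r$, and replaces $w$ by $d-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, let $\alpha$ and $\beta$ be the lexicographically largest and smallest exponents of the polynomial. Its squared modulus has a nonzero Fourier coefficient at $\alpha-\beta$, so $\alpha=\beta$. Part $(ii)$ is the continuity of the winding number. For $(iii)$, the new generating polynomial equals $x_1^{s_1-1}\cdots x_r^{s_r-1}\conj{A}$ on~$\T^r$.
\end{proof}

The next result says that a polynomial of nearly constant modulus, having about half of its zeros in the disc, has a small constant term.

\begin{proposition}
\label{prop:jensen}
Let $f$ be a nonzero polynomial of degree at most $d$ having at least $w$ zeros in the open unit disc, where $w$ is real. Write $|f(x)|^2=\sum_{u=-d}^dc_ux^u$ on~$\T$. Then
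\[
|f(0)|^2\exp\Big(\int_\T\log|f|^2\Big)\le\sum_{u=-d}^d|c_u|^2q^{w+u}\quad\mbox{for $0<q<1$}.
\]
\end{proposition}

\begin{proof}
For a polynomial $g=c\prod_j(x-\beta_j)$, Jensen's formula gives
\[
M_\rho(g):=\exp\int_\T\log|g(\rho x)|=|c|\prod_j\max(\rho,|\beta_j|).
\]
Take $\rho=\sqrt q$ and $f^*(x)=x^d\conj{f(1/\conj{x})}$. Then $M_\rho(f)\ge|f(0)|$. The polynomial $f^*$ has at most $d-w$ zeros in the open unit disc, so $M_\rho(f^*)\ge\rho^{d-w}M_1(f^*)=\rho^{d-w}M_1(f)$. Since $ff^*=\sum_uc_ux^{d+u}$, the inequality of arithmetic and geometric means and Parseval's identity give
\[
|f(0)|^2q^{d-w}M_1(f)^2\le M_\rho(ff^*)^2\le\sum_u|c_u|^2q^{d+u}.\qedhere
\]
\end{proof}

\section{Classification of 4-phase Barker arrays}
\label{sec:four}

In this section, we show that passing from two phases to four produces no new sizes.

\begin{theorem}
\label{thm:four}
Every $4$-phase Barker array has size $2\times2$.
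\end{theorem}

For each $k$, exactly $s_k$ values of $u_k$ make $s_k-|u_k|$ odd. So for a 4-phase Barker array and $0<|u|\le d$, Lemma~\ref{lem:values}~$(i)$ shows that
\begin{equation}
\label{eqn:cu}
\mbox{$c_u=0$ if $s-u$ is even;}\qquad\mbox{$c_u$ has exactly $t$ terms, each of modulus 1, otherwise.}
\end{equation}
We first exclude odd sides by a factorisation argument.

\begin{proposition}
\label{prop:even}
Every side of a $4$-phase Barker array is even.
\end{proposition}

\begin{proof}
Suppose that $s$ is odd, and write $d=2e$ with $e\ge1$. Let $R=\Z[\ii][x_2^{\pm1},\dots,x_r^{\pm1}]$, and use a bar for the involution of $R$ given by complex conjugation on the torus. Regard $A$ and $A^*=\sum_i\conj{A_{d-i}}\,x^i$ as elements of $R[x]$. Their product $\sum_uc_ux^{d+u}$ is a polynomial in $x^2$ by~\eqref{eqn:cu}, so
\begin{equation}
\label{eqn:evenproduct}
A(x)A^*(x)=A(-x)A^*(-x).
\end{equation}

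Write $A(x)=P(x^2)+xQ(x^2)$. Modulo $1-\ii$, all the $A_i$ reduce to the same nonzero element $J$ of the integral domain $R/(1-\ii)$. Hence $P(z)$ and $Q(z)$ reduce to $J(1+\dots+z^e)$ and $J(1+\dots+z^{e-1})$. These reductions have the same degrees as $P$ and~$Q$, and have no common root. So the resultant of $P$ and $Q$ is nonzero. Because also $P(0)\ne0$, the polynomials $A(x)$ and $A(-x)$ are coprime over the fraction field of~$R$.

By \eqref{eqn:evenproduct} and a comparison of degrees, $A^*(x)=\kappa A(-x)$ for some $\kappa$ in this field. Therefore $\conj{A_d}=\kappa A_0$ and $\conj{A_0}=\kappa A_d$, which gives $|A_0|=|A_d|$ on the torus. Since $c_d=A_d\conj{A_0}$, we find from~\eqref{eqn:cu} that
\[
t=\int|A_0|^2=\int|c_d|\le\|c_d\|=\sqrt t.
\]
This contradicts $t\ge2$.
\end{proof}

It follows that, for $u\ne0$, we have $C(u)\ne0$ exactly when every $u_k$ is odd. For even $n$, put
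\[
D_n(e^{\ii\theta})=\sum_{|u|<n,\ u\text{ odd}}e^{\ii u\theta}=\frac{\sin n\theta}{\sin\theta}.
\]
Because $|\sin n\theta|\le\frac n2|\sin2\theta|$, we have
\begin{equation}
\label{eqn:dirichlet}
|D_n(e^{\ii\theta})|\le n|\cos\theta|.
\end{equation}

\begin{proposition}
\label{prop:constant}
For a $4$-phase Barker array whose size is not $2\times2$, all but finitely many $y$ are regular, and $w$ is constant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:winding}~$(ii)$, we may assume that $A$ has a zero $\xi\in\T^r$. Then $F(\xi)=-N$ is a sum of exactly $N$ terms of modulus~1, so each term equals~$-1$. Replace $A$ by $A(\xi_1x_1,\dots,\xi_rx_r)$, which merely rotates the torus and leaves the coefficients unimodular. We then have
\[
|A|^2=N-D_{s_1}(x_1)\cdots D_{s_r}(x_r).
\]
By \eqref{eqn:dirichlet}, every zero of $A$ on $\T^r$ lies in $\{1,-1\}^r$. If $r\ge3$, the complement of a finite set in $\T^{r-1}$ is connected and the result follows.

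Let $r=2$. Then $w$ has a constant value $w_0$ on the open upper semicircle. This contains the zeros $y_j=e^{\pi\ii j/t}$ of $D_t$, for $0<j<t$. By Lemma~\ref{lem:winding}~$(i)$ each $A(x,y_j)$ is a monomial, and its exponent must be~$w_0$. So for $i\ne w_0$, the zeros of $A_i$ are exactly $y_1,\dots,y_{t-1}$. The coefficients of $A_i$ are unimodular, and hence
\[
1=|y_1+\dots+y_{t-1}|=\cot\frac{\pi}{2t}.
\]
Thus $t=2$. Interchanging the dimensions gives $s=2$, which is the excluded size.
\end{proof}

To apply Proposition~\ref{prop:jensen}, we need a lower bound on a geometric mean.

\begin{lemma}
\label{lem:mean}
For a $4$-phase Barker array and every $y\in\T^{r-1}$,
\[
\exp\int_\T\log|A(\cdot,y)|^2\ge N\Big(\frac58-\frac1{4s}\Big).
\]
\end{lemma}

\begin{proof}
The real function $g=F(\cdot,y)/N$ involves only odd powers of $x$, and by~\eqref{eqn:cu} its coefficients are bounded in modulus by those of $D_s/s$. Thus $|g|\le1$, and comparison of constant terms gives $\int g^{2k}\le\int(D_s/s)^{2k}$. The latter integral equals $1/s$ for $k=1$, and is at most $\int\cos^{2k}\theta$ for all~$k$ by~\eqref{eqn:dirichlet}. Using $g(-x)=-g(x)$, we obtain
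\[
\int\log(1+g)=\frac12\int\log(1-g^2)=-\sum_{k\ge1}\frac1{2k}\int g^{2k}
\ge\frac12\int\log\sin^2\theta+\frac12\Big(\frac12-\frac1s\Big).
\]
The right side is $-\log2+\frac14-\frac1{2s}$. Exponentiate and use $e^z\ge1+z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take a 4-phase Barker array of another size, and let $s$ be its smallest side, so that $N\ge s^2$. By Propositions~\ref{prop:even} and~\ref{prop:constant}, $d$ is odd and $w$ is constant. By Lemma~\ref{lem:winding}~$(iii)$ we may assume that $w\ge s/2$.

If $s=2$, then $w=1$ means that $|A_0|<|A_1|$ almost everywhere, contradicting $\|A_0\|=\|A_1\|$. So let $s\ge4$. Apply Proposition~\ref{prop:jensen} to $A(\cdot,y)$ and integrate over~$y$. By Lemma~\ref{lem:mean}, \eqref{eqn:cu} and $c_0=N$,
\[
tN\Big(\frac58-\frac1{4s}\Big)\le N^2q^{s/2}+\frac{t\,q^{1-s/2}}{1-q^2}.
\]
Division by $tN$ gives
\begin{equation}
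\label{eqn:main}
\frac58-\frac1{4s}\le s\,q^{s/2}+\frac{q^{-s/2}}{s^2(q^{-1}-q)}\quad\mbox{for $0<q<1$}.
\end{equation}
For $s=4$ and $q=1/5$, the left side is $9/16$ and the right side is $\frac4{25}+\frac{125}{384}<\frac12$. For $s\ge6$, define $q$ by $q^{s/2}=1/(4s)$. Then $q^{-1}-q\ge2\log(1/q)=\frac4s\log4s$, so the right side of~\eqref{eqn:main} is at most
\[
\frac14+\frac1{\log4s}<\frac14+\frac13=\frac7{12},
\]
whereas the left side is at least $7/12$. Each case is a contradiction.
\end{proof}

\section{3-phase Barker arrays with $N\equiv0\pmod3$}
\label{sec:three}

In this section, we prove the following theorem by counting changes of winding number in two ways.

\begin{theorem}
\label{thm:three}
Every $3$-phase Barker array having a side divisible by $3$ has size $3\times3$.
\end{theorem}

Fix such an array. For this section only, let $t=s_r$ be a side divisible by~3, and put $S=N/t$, $y=x_r$, $x=(x_1,\dots,x_{r-1})$ and $\zeta=e^{2\pi\ii/t}$. Write $A=\sum_iA_i(y)x^i$, where $i$ now ranges over $S$ multi-indices, and call the $A_i$ the \emph{rows}. The structure described in the next proposition follows the two-dimensional approach of~\cite{djs} and~\cite{bjks}; we give a full proof for all~$r$.

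\begin{proposition}
\label{prop:rows}
For each $j\in\Z_t$ there is exactly one index $i=\ell(j)$ with $A_i(\zeta^j)\ne0$, and $|A_{\ell(j)}(\zeta^j)|^2=N$. Every index occurs as $\ell(j)$ exactly $t/S$ times. If $a$ is coprime to $t$ and $a\equiv1\pmod3$, then $\ell(aj)=\ell(j)$ for all~$j$. In particular,
\begin{equation}
\label{eqn:divides}
S\mid t\qquad\mbox{and}\qquad S\le2t/\varphi(t),
\end{equation}
where $\varphi$ is Euler's function.
\end{proposition}

\begin{proof}
Write a shift as $(u,v)$, where $v$ is its last coordinate. Lemma~\ref{lem:values}~$(ii)$ gives $C(u,0)=0$ and $\Pi(u,0)=1$ for $u\ne0$, and clearly $\Pi(0,0)=1$. Let $0<v<t$. The summands of $C(u,v)$ and $C(u,v-t)$ together are the terms $a_{i+u,\,(j+v)\bmod t}\,\conj{a_{i,j}}$ with $0\le j<t$. Their product does not depend on~$v$, so
\[
\Pi(u,v)\,\Pi(u,v-t)=\Pi(u,0)=1.
\]
Also $\nu(u,v)+\nu(u,v-t)$ is a multiple of~$t$, and so of~3. Lemma~\ref{lem:values}~$(ii)$ now gives $C(u,v)+C(u,v-t)=0$. Therefore
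\begin{equation}
\label{eqn:vanish}
F(x,\zeta^j)=0\quad\mbox{for all $x\in\T^{r-1}$ and $j\in\Z_t$},
\end{equation}
and the first statement follows from Lemma~\ref{lem:winding}~$(i)$.

Since $\sum_j|A_i(\zeta^j)|^2=t^2$, each index occurs $t^2/N=t/S$ times. The automorphism $\zeta\mapsto\zeta^a$ fixes $\om$ when $a\equiv1\pmod3$, and so maps $A_i(\zeta^j)$ to $A_i(\zeta^{aj})$. Hence $\ell(aj)=\ell(j)$. There are $\varphi(t)/2$ such residues $a$, so $\varphi(t)/2\le t/S$.
\end{proof}

The invariance of $\ell$ forces it to change value frequently, but each change requires a zero of $A$ on the torus.

\begin{proposition}
\label{prop:forty}
We have $t\le40$.
\end{proposition}

\begin{proof}
Let $s=s_1$, let $\lambda(j)$ be the first coordinate of $\ell(j)$, and let $K$ be the number of $j\in\Z_t$ with $\lambda(j)\ne\lambda(j+1)$. We show that $t/4\le K\le10$.

For the lower bound, let $e$ be the indicator function of one of the $s$ level sets of~$\lambda$, each of which has size $t/s$. Put $\widehat e(v)=\sum_je(j)\zeta^{jv}$. For every unit $a$ of $\Z_t$, one of $\pm a$ is congruent to 1 modulo~3, so $|\widehat e(av)|=|\widehat e(v)|$. If $\zeta^v$ has order $n>1$, the mean of $|1-\zeta^{av}|^2$ over the units $a$ is $2-2\mu(n)/\varphi(n)\ge1$, where $\mu$ is the M\"obius function. Parseval's identity then gives
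\[
\sum_j|e(j+1)-e(j)|^2=\frac1t\sum_v|\widehat e(v)|^2|1-\zeta^v|^2\ge\frac1t\sum_{v\ne0}|\widehat e(v)|^2=\frac ts-\frac t{s^2}.
\]
Summing over the level sets, we find that $2K\ge t(1-1/s)\ge t/2$.

For the upper bound, let $n_k$ be the number of integers $u$ with $|u|<s_k$ and $3\nmid s_k-|u|$. Then $n_k\le(4s_k+1)/3\le3s_k/2$. Put $n=n_1\cdots n_{r-1}$, write $y=e^{\ii\phi}$, and use a prime for $\partial/\partial\phi$. There are $4t/3$ integers $v$ with $|v|<t$ and $3\nmid v$, and their squares sum to $4t^3/9-2t/3$. So by Lemma~\ref{lem:values}~$(ii)$,
\begin{equation}
\label{eqn:norms}
\|F\|^2\le\frac{4nt}3,\qquad\|F'\|^2\le\frac{4nt^3}9.
\end{equation}
Write $F=\sum_ug_u(z,y)x_1^u$, where $z=(x_2,\dots,x_{r-1})$ is absent if $r=2$. At most $n_1$ of the $g_u$ are nonzero.

Fix $z$ on the torus, and let $j$ be counted by~$K$. As polynomials in $x_1$, the functions $A(x_1,z,\zeta^j)$ and $A(x_1,z,\zeta^{j+1})$ are nonzero monomials with different exponents, and so have different winding numbers. Hence $A(x_1,z,y)=0$ for some $x_1\in\T$ and some $y$ on the arc $I_j$ from $\zeta^j$ to~$\zeta^{j+1}$. At this point $F=-N$. By~\eqref{eqn:vanish}, each $g_u(z,\cdot)$ vanishes at both ends of~$I_j$. Integrating $(|g_u|^2)'$ from each end to $y$ and averaging, we obtain
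\[
N^2\le n_1\sum_u|g_u(z,y)|^2\le n_1\sum_u\int_{I_j}|g_u||g_u'|\,d\phi.
\]
Sum over the $K$ values of~$j$ and integrate over~$z$. The Cauchy--Schwarz inequality gives $KN^2\le2\pi n_1\|F\|\|F'\|$. By~\eqref{eqn:norms},
\[
K\le\frac{8\pi}{3\sqrt3}\Big(\frac{n_1}{s_1}\Big)^2\prod_{1<k<r}\frac{n_k}{s_k^2}\le\frac{8\pi}{3\sqrt3}\cdot\frac94<11.\qedhere
\]
\end{proof}

Most of the remaining sizes are excluded by the following lemma. Its proof is a standard use of Turyn's self-conjugacy argument~\cite{turyn-sums} and the idea of Ma's lemma~\cite{ma}.

\begin{lemma}
\label{lem:two}
It is impossible that $S$ is even and $t=2^a3^b$ with $a,b\ge1$.
\end{lemma}

\begin{proof}
Suppose otherwise, so that $4\mid N$. Since 2 is a primitive root modulo~$3^b$, there is just one prime of $\Z[\zeta]$ above~2, and it is fixed by complex conjugation. Every $|A_i(\zeta^j)|^2$ is 0 or~$N$, and so every $A_i(\zeta^j)$ lies in $2\Z[\zeta]$.

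Put $h=2^{a-1}$ and $R=\Z[e^{2\pi\ii/3^b}]$, and let $\eta$ be a primitive $(2h)^{\rm th}$ root of unity. Then $1,\eta,\dots,\eta^{h-1}$ is a basis of $\Z[\zeta]$ over~$R$. Let $(b_j)_{j\in\Z_t}$ be the coefficients of a row~$A_i$. For each $\gamma$ with $\gamma^{3^b}=1$,
\[
A_i(\eta\gamma)=\sum_{k=0}^{h-1}\eta^k\sum_{j\equiv k\ (\mathrm{mod}\ 2h)}(b_j-b_{j+t/2})\gamma^j,
\]
and so each inner sum lies in~$2R$. In an inner sum, $j$ runs once through the residues modulo~$3^b$. Fourier inversion over $\gamma$ therefore gives $3^b(b_j-b_{j+t/2})\in2R$. A nonzero difference of cube roots of unity divides~3 in~$R$, so $b_j=b_{j+t/2}$ for all~$j$. Thus every row vanishes at~$\zeta$, contrary to Proposition~\ref{prop:rows}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose first that $3\mid S$, say $3\mid s_1$. Applying~\eqref{eqn:divides} to both of the sides $t$ and $s_1$ gives
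\[
s_1\le N/t\le t\le N/s_1\le s_1.
\]
So $r=2$ and $S=t$. Then $\varphi(t)\le2$ by~\eqref{eqn:divides}, so $t\in\{3,6\}$. Lemma~\ref{lem:two} excludes $t=6$, leaving the size $3\times3$.

Now suppose that $3\nmid S$. By Proposition~\ref{prop:forty}, $t$ is a multiple of 3 not exceeding~39. If $t$ is odd then $t/\varphi(t)\le15/8$, and \eqref{eqn:divides} forces $S=3$, a contradiction. If $t=30$ then \eqref{eqn:divides} gives $N\in\{60,150\}$. But $N=|A_{\ell(0)}(1)|^2$ is a norm from $\Z[\om]$, so the inert primes 2 and 5 must divide it to even powers. Finally, if $t\in\{6,12,18,24,36\}$ then $S$ is even, contrary to Lemma~\ref{lem:two}.
\end{proof}

\section{Finiteness result for every alphabet}
\label{sec:finite}

In this section, we drop all arithmetic information about the autocorrelations and prove the following theorem.

\begin{theorem}
\label{thm:finite}
\mbox{}
\begin{enumerate}[(i)]
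\item Every Barker array has dimension less than~$40$, and its smallest side is bounded by an absolute constant.
\item For each $H$, there are only finitely many $H$-phase Barker arrays.
\end{enumerate}
\end{theorem}

We return to the notation of Section~\ref{sec:winding}, taking $s=s_1$ to be the smallest side.

\begin{proposition}
\label{prop:dimension}
There is no Barker array of dimension $r\ge40$.
\end{proposition}

\begin{proof}
Suppose there is one. Define $\ep>0$ by $\ep^2=\prod_k(2s_k-1)/s_k^2$, so that $\|F\|\le N\ep$, and put $\beta=16\sum_{k\ge2}ss_k\ep^2$. The $k^{\rm th}$ factor of $\ep^2$ is at most $\min(3/4,\,2/s_k)$. Therefore
\begin{equation}
\label{eqn:small}
s\beta\le128r(3/4)^{r-3}<1/4,\qquad s^2\ep^2\le4(3/4)^{r-2}<1/64.
\end{equation}

For $k\ge2$, let $Z_k$ be the set of $y\in\T^{r-1}$ such that $|A|^2\ge N/2$ throughout the two-dimensional torus obtained by varying $x$ and~$x_k$. On such a torus $F$ has fewer than $4ss_k$ terms. So if $y\notin Z_k$, the mean of $F^2$ on this torus is at least $N^2/(16ss_k)$. By Markov's inequality, $m(Z_k)\ge1-16ss_k\ep^2$.

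Choose $y,y'\in\T^{r-1}$ independently and uniformly. Let $y^{(k)}$ take its coordinates $x_2,\dots,x_k$ from $y'$ and the others from~$y$. With probability at least $1-\beta$, we have $y^{(k)}\in Z_k$ for $2\le k\le r$. In that event $|A(\cdot,y)|^2\ge N/2$, and changing one coordinate at a time shows that $w(y)=w(y')$. Fixing a suitable $y'$, we obtain a set $Y$ with $m(Y)\ge1-\beta$ on which $|A(\cdot,y)|^2\ge N/2$ and $w$ is constant. By Lemma~\ref{lem:winding}~$(iii)$, we may assume that $w\ge d/2$ on~$Y$.

Since $|A_0(y)|^2\le\int_\T|A(\cdot,y)|^2$ and $\ep^2\le\beta$, the integral of $|A_0|^2$ outside $Y$ is at most $N\beta+N\ep\sqrt\beta\le2N\beta\le t/2$. Integrating Proposition~\ref{prop:jensen} over~$Y$ then gives
\[
\frac N2\cdot\frac t2\le q^{d/2}\big(N^2+q^{-d}N^2\ep^2\big).
\]
The choice $q^{d/2}=\ep$ yields $s\ep\ge1/8$, contrary to~\eqref{eqn:small}.
\end{proof}

We next reduce to two dimensions by the projection of Jedwab and Parker~\cite{jp-golay}. Substitute $x_k=y^{s_2\cdots s_{k-1}}$ for $2\le k\le r$, where $y$ is now a single variable. This produces an $s\times t$ array with the same entries, and $s\le t$. The integer $u_2+s_2u_3+s_2s_3u_4+\cdots$ arises from at most $2^{r-2}$ shifts $(u_2,\dots,u_r)$, and is zero only for the zero shift. By Proposition~\ref{prop:dimension}, the projection of a Barker array therefore satisfies
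\[
|C(u)|\le B\quad\mbox{for all $u\ne0$},\qquad\mbox{where $B=2^{40}$}.
\]
From now on, $A$, $F$ and $w$ refer to this projection. Since $F$ has fewer than $4N$ terms,
\begin{equation}
\label{eqn:bounds}
\|F\|^2\le4B^2N\qquad\mbox{and}\qquad|A|^2\le5BN\quad\mbox{on $\T^2$}.
\end{equation}

\begin{lemma}
\label{lem:good}
There is an absolute constant $K$ for which the following holds. Some union $Y\subseteq\T$ of at most $K$ arcs satisfies $m(Y)\ge1-K/t$, has $|A|^2\ge N/2$ on $\T\times Y$, and has $|w(y)-w(y')|\le K$ for all $y,y'\in Y$.
\end{lemma}

\begin{proof}
Write $x=e^{\ii\theta}$ and $y=e^{\ii\phi}$, and put $L=300B$. Divide the $x$-circle into $Ls$ equal closed arcs and the $y$-circle into $Lt$ equal closed arcs, giving $L^2N$ rectangles. Because $|\partial_\theta F|\le4BNs$ and $|\partial_\phi F|\le4BNt$, the function $F$ varies by at most $16\pi BN/L<N/4$ on each rectangle.

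Call a rectangle \emph{bad} if it contains a point with $|A|^2<N/2$, and \emph{good} otherwise. Then $F<-N/4$ throughout a bad rectangle, so by~\eqref{eqn:bounds} there are at most $b=64B^2L^2$ of them. Let $Y$ be the union of those arcs $J$ of the $y$-circle for which the strip $\T\times J$ consists of good rectangles. Then $Y$ has at most $b$ components and $m(Y)\ge1-b/t$.

Bernstein's inequality and~\eqref{eqn:bounds} give $|\partial_\theta A|\le s\sqrt{5BN}$ and $|\partial_\phi A|\le t\sqrt{5BN}$. So along an edge of a good rectangle, the argument of $A$ changes by at most $2\pi\sqrt{10B}/L<1$. Its total change around a good rectangle is zero. Take two strips lying over~$Y$, and sum these total changes over all good rectangles in the two strips and in one of the cylinders between them. Edges shared by two of these rectangles cancel. There remain the two boundary circles and at most $4b$ edges shared with bad rectangles. Hence the values of $w$ on the two strips differ by at most $4b/(2\pi)$, and we may take $K=b$.
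\end{proof}

We require two results from harmonic analysis. The first is stated in the form quoted in~\cite{bsw}, and the second descends from theorems of Szeg\H{o} and Helson.

\begin{theorem}[Nazarov~\cite{nazarov}]
\label{thm:nazarov}
There is an absolute constant $\gamma$ such that every polynomial $p$ of degree at most $n$ and every measurable $Y\subseteq\T$ with $m(Y)\ge1/3$ satisfy
\[
\int_\T|p|^2\le e^{\gamma n(1-m(Y))}\int_Y|p|^2.
\]
\end{theorem}

\begin{theorem}[{Borichev, Sodin and Weiss~\cite[Theorem~3]{bsw}}]
\label{thm:bsw}
Suppose that a stationary process on $\Z$ has mean zero and takes values in a finite subset of~$\mathbb C$, and that the support of its spectral measure is not all of~$\T$. Then the process is periodic, and so its spectral measure has finite support.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $(i)$, it remains to bound~$s$. Let $s\ge2K$ and take $Y$ from Lemma~\ref{lem:good}. By Theorem~\ref{thm:nazarov}, $\int_Y|A_0|^2\ge e^{-\gamma K}t$. By Lemma~\ref{lem:winding}~$(iii)$, we may assume that $w\ge d/2-K$ on~$Y$. We have $\|c_0\|^2\le N^2+2B^2t$, and $\|c_u\|^2\le2B^2t$ for $u\ne0$. Integrating Proposition~\ref{prop:jensen} over $Y$ therefore gives
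\[
\frac N2e^{-\gamma K}t\le q^{d/2-K}\Big(N^2+\frac{2B^2t\,q^{-d}}{1-q}\Big).
\]
Divide by $Nt$ and use $N\ge s^2$ to obtain
\[
\frac12e^{-\gamma K}\le q^{-K}\Big(s\,q^{d/2}+\frac{2B^2q^{-d/2}}{s^2(1-q)}\Big).
\]
Define $q$ by $q^{d/2}=1/(s\sqrt{\log s})$. As $s\to\infty$ we have $1-q\sim2(\log s)/s$, and the right side is asymptotic to $(1+B^2)/\sqrt{\log s}$. So $s$ is bounded by an absolute constant.

For $(ii)$, suppose that there are infinitely many $H$-phase Barker arrays. By~$(i)$, their projections include a sequence of $s\times t$ arrays with $s$ fixed and $t\to\infty$. We pass to subsequences freely. The Cauchy--Schwarz inequality and~\eqref{eqn:bounds} give
\[
\int_\T\max_{x\in\T}\Big|\frac{F(x,\cdot)}N\Big|^2\le\frac{2s\|F\|^2}{N^2}\le\frac{8B^2}t\longrightarrow0.
\]
By compactness and Lemma~\ref{lem:winding}~$(i)$, a polynomial of degree at most $d$ whose modulus is uniformly close to~1 on $\T$ is close to a unimodular multiple of some~$x^k$. By Rouch\'e's theorem, it then has $k$ zeros in the disc. Apply this to $A(\cdot,y)/\sqrt N$, and put $Y_i=\{y\in Y:w(y)=i\}$. Since $m(Y)\to1$ and $|A_i|^2\le5BN$, we conclude that
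\begin{equation}
\label{eqn:indicator}
\int_\T\Big|\frac{|A_i|^2}N-\mathbf 1_{Y_i}\Big|\longrightarrow0\quad\mbox{for $0\le i\le d$}.
\end{equation}
In particular $m(Y_d)\to1/s$. Each $Y_d$ is a union of at most $K$ arcs, so we may assume that all the sets $Y_d$ contain one fixed nonempty open arc~$I$.

The probability measures with densities $|A_0|^2/t$ may be assumed to converge weakly to a probability measure~$\sigma$. These densities are at most $5Bs$, so $\sigma$ has no atoms. Because $d\ne0$, the arc $I$ is disjoint from~$Y_0$, and \eqref{eqn:indicator} gives $\sigma(I)=0$.

Now extend the coefficients of $A_0$ periodically, apply a uniformly random cyclic shift, and multiply by an independent uniformly random $H^{\rm th}$ root of unity. This defines a stationary process of mean zero with values in the $H^{\rm th}$ roots of unity. We may assume that these processes converge in distribution to a process $\xi$ of the same kind. For fixed $k$, the periodic and aperiodic autocorrelations of $A_0$ at shift $k$ differ by at most~$|k|$, so
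\[
\mathbb E\big[\xi(0)\conj{\xi(k)}\big]=\int_\T y^k\,d\sigma(y).
\]
Thus $\sigma$ is, up to reflection, the spectral measure of~$\xi$. It vanishes on an arc and has no atoms, contradicting Theorem~\ref{thm:bsw}.
\end{proof}

\section{Open Questions}
\label{sec:open}

We close with three questions. Theorems~\ref{thm:three} and~\ref{thm:finite} leave only finitely many 3-phase sizes undecided, but the proof of Theorem~\ref{thm:finite} gives no bound suitable for computer search:
\begin{enumerate}
\item[Q1.] Is $2\times2$ the only size of a 3-phase Barker array with no side divisible by~3?
\end{enumerate}
The finiteness of the alphabet enters the proof of Theorem~\ref{thm:finite} only at the last step:
\begin{enumerate}
\item[Q2.] Are there unimodular $2\times t$ Barker arrays for infinitely many~$t$?
\end{enumerate}
Each of our proofs compares winding numbers as a second variable moves, and so requires $r\ge2$:
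\begin{enumerate}
\item[Q3.] Are there only finitely many 3-phase and 4-phase Barker sequences?
\end{enumerate}

\end{document}
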